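\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sB}{\mathsf B}
\newcommand{\capc}{\operatorname{cap}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ints}{\int^{*}\!}

\title{Exact logarithmic corrections for four-dimensional\\ loop percolation up to intensity one quarter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

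\begin{abstract}
We study percolation of the random-walk loop soup on $\Z^4$. For every intensity $0<\alpha\le1/4$ we prove that
\[
 \Pp_\alpha(0\lr B_R^c)\sim C(\alpha)R^{-2}(\log R)^{\alpha/(2-\alpha)},
\]
together with the corresponding asymptotics for the expected capacity of the origin cluster. Vogel recently obtained bounds with different logarithmic powers at very small intensity. Our lower bound holds up to a constant for every $\alpha<2$, and for $\alpha\ge2$ no power of the logarithm gives an upper bound. The proof follows the connection probability of two killed walks as longer loops are added. This probability and one second moment satisfy a closed system of inequalities with explicit constants.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and main result}

Two effects determine the capacity of the cluster of a long path in the loop soup on $\Z^4$. Loops attach to the path and raise its capacity. Distant parts of the resulting set screen one another and lower it. Both effects act at a logarithmic rate. We write them as the two terms of a differential equation for one scale-dependent quantity, and we bound these terms with explicit constants. This gives the asymptotics of the one-arm probability on a concrete interval of intensities.

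\subsection{The discrete loop soup}

We use the normalization of Vogel~\cite{Vog}. Let $P$ be the transition matrix of simple random walk on $\Z^4$, and let $B_R=[-R,R]^4\cap\Z^4$. Diameters refer to the supremum norm, whereas $|x|$ is the Euclidean norm. The loop measure $\mu$ gives mass $N^{-1}8^{-N}$ to each rooted oriented loop of $N\ge2$ steps and then forgets the root. The soup is the Poisson process of intensity $\alpha\mu$.

Clusters are formed by chains of intersecting loops, and a site on no loop is a cluster by itself. We write $U\lr U'$ if some cluster meets both sets. Let $K_R$ be the cluster of the origin among the loops contained in $B_R$. With $\capc$ denoting full-space capacity, put
\[
 A_\alpha(R)=\E_\alpha[\capc(K_R)],\qquad
 p_\alpha(R)=\Pp_\alpha(0\lr B_R^c),\qquad
 \gamma=\gamma(\alpha)=\frac{\alpha}{2-\alpha}.
\]
Finally, let $c_\square=2\pi^{-2}\,\E|\mathsf W|^{-2}$, where $\mathsf W$ is the point at which Brownian motion from $0$ leaves $[-1,1]^4$.

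\subsection{The theorem}

\begin{theorem}\label{thm:main}
For every $0<\alpha\le1/4$ there is $\mathsf A(\alpha)\in(0,\infty)$ such that, as $R\to\infty$,
\begin{equation}\label{eq:main}
 A_\alpha(R)\sim\mathsf A(\alpha)(\log R)^{\gamma},\qquad
 p_\alpha(R)\sim\alpha c_\square\mathsf A(\alpha)R^{-2}(\log R)^{\gamma}.
\end{equation}
Moreover, with constants independent of $\alpha\in(0,1/4]$ and $R\ge1$,
\begin{equation}\label{eq:uniform}
 A_\alpha(R)\asymp[\log(R+2)]^{\gamma},\qquad
 p_\alpha(R)\asymp\alpha R^{-2}[\log(R+2)]^{\gamma}.
\end{equation}
\end{theorem}

The lower bounds extend to all intensities at which the formula makes sense.

\begin{theorem}\label{thm:lower}
For every $0<\alpha<2$ there is $c(\alpha)>0$ such that, for all $R\ge2$,
\[
 A_\alpha(R)\ge c(\alpha)(\log R)^\gamma,\qquad
 p_\alpha(R)\ge c(\alpha)R^{-2}(\log R)^\gamma .
\]
If $\alpha\ge2$, then $R^2p_\alpha(R)$ grows faster than every power of $\log R$.
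\end{theorem}

We do not prove the upper bound in the whole subcritical phase. The percolation threshold satisfies $\alpha_c\ge1/2$ by Lupu~\cite{Lupu}, and the interval $(1/4,\alpha_c)$ remains open. The number $1/4$ comes from the constants in Section~\ref{sec:boot}. For $1/4<\alpha<1/2$, our proof reduces \eqref{eq:main} to the single-scale condition in Proposition~\ref{prop:criterion}, which we have not verified there.

Let $d_R$ be the least number of loops in a chain from $0$ to $B_R^c$.

\begin{corollary}[Loop distance]\label{cor:dist}
If $0<\alpha\le1/4$ and $c<2\alpha/(2-\alpha)^2$, then
\[
 \Pp_\alpha(d_R\le c\log\log R\mid0\lr B_R^c)\longrightarrow0 .
\]
\end{corollary}

\subsection{Relation to earlier work}

Chang and Sapozhnikov~\cite[Theorem~1.6]{CS} proved a lower bound for $R^2p_\alpha(R)$ by an unspecified positive power of $\log R$. They conjectured an upper bound of the same form at all subcritical intensities. Vogel~\cite[Theorem~1.1]{Vog} proved that
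\[
 c\alpha[\log(R+2)]^{\beta\alpha}\le R^2p_\alpha(R)\le C\alpha[\log(R+2)]^2,
 \qquad 0<\alpha\le\alpha_0,
\]
and lowered the upper exponent to $1+O(\alpha)$ in a remark. The value of $\alpha_0$ produced by that proof is less than $2\cdot10^{-5}$. Theorem~\ref{thm:main} confirms the conjecture on $(0,1/4]$ and identifies the exponent. By Theorem~\ref{thm:lower}, the full conjecture can hold only if $\alpha_c\le2$. Corollary~\ref{cor:dist} gives the lower bound in the question on loop distance from \cite[Section~8]{CS}.

Several ideas below have earlier sources. From \cite{Vog} we take the use of killed capacity to measure the loops of a given duration. Differential equations in a cutoff parameter were used by Hutchcroft~\cite{Hut} to find logarithmic corrections in long-range percolation. Lemma~\ref{lem:vertex} combines Lawler's last-exit approach to intersection probabilities~\cite{Law} with an argument close to the Pascal principle for trapping~\cite{MOBC,DGRS}. The continuity argument of Section~\ref{sec:boot} is of the kind used in the lace expansion~\cite{HS}, and Lemma~\ref{lem:tripod} is a tree-graph bound in the sense of Aizenman and Newman~\cite{AN}. The capacity of a walk without loops was determined by Asselah, Schapira and Sousi~\cite{ASS}; we do not use that result.

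\subsection{Structure of the argument}

Keep the loops of duration up to about $1/a$, and put $t=\log(1/a)$. Let $\lambda$ be the expected capacity per unit time of the cluster of a walk killed at rate $a$. Let $\kappa$ be the expected capacity of the origin cluster. With $c_4=4/\pi^2$, we will show that
\[
 \lambda'\approx-2c_4\lambda^2+\alpha c_4\lambda^2,\qquad
 \kappa'\approx\alpha c_4\lambda\kappa .
\]
The negative term is screening, and the positive terms are attachments. These equations give $\lambda\sim1/((2-\alpha)c_4t)$ and $\kappa\asymp t^\gamma$.

The main difficulty is that $\lambda$ is of order one at the lattice scale, so no expansion is available there. Section~\ref{sec:ineq} therefore bounds the two terms by inequalities that hold for every value of $\lambda$. Section~\ref{sec:boot} deduces that $\lambda\le C/t$ when $\alpha\le1/4$. Section~\ref{sec:flow} then derives the asymptotic equations, and Section~\ref{sec:arm} returns to boxes.

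\paragraph{Constants and notation.}
The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $\ell^2(\Z^4)$. Translation-invariant operators are identified with their kernels, so that $G^j$ is a convolution power.

\section{Random-walk and loop-soup inputs}

\subsection{Random-walk estimates}

We run the walk $S$ in continuous time with jump rate one. Its generator is $\Delta=P-I$, its heat kernel is $q_T(x)$, and $G_s=(s-\Delta)^{-1}$. The symbol of $-\Delta$ is $\epsilon(\xi)=1-\frac14\sum_j\cos\xi_j$. Fourier integrals use the uniform probability measure on $[-\pi,\pi]^4$. Given $a>0$, set
\[
 y=\epsilon/a,\qquad g=(1+y)^{-1},\qquad \ints=a^{-2}\int d\xi,\qquad \sB_a=G_a^2(0),
\]
and define $m_j$ and $\theta_j$, for $j\ge3$, by
\[
 m_j=\ints g^j=a^{j-2}G_a^j(0)=\frac{c_4\theta_j}{(j-1)(j-2)} .
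\]
We use the standard bounds $q_T(x)\le q_T(0)\asymp(1+T)^{-2}$ and $c|\xi|^2\le\epsilon\le|\xi|^2/8$; see \cite{LL}. They imply that $\sB_a\asymp\log(e/a)$ for $a\le1$, and that each half of a bridge has bounded density with respect to the free walk. They also give $\ints\varphi(y)\le C\int_0^\infty\varphi(y)y\,dy$ for decreasing $\varphi\ge0$.

If $\widehat W\ge0$ is an integrable function of $\epsilon$, then
\begin{equation}\label{eq:W}
 0\le W(0)-W(x)\le|x|^2\int\widehat W\epsilon\,d\xi .
\end{equation}
Indeed, $1-\prod_j\cos(\xi_jx_j)\le\sum_jx_j^2(1-\cos\xi_j)$. We also need the value $G_0(0)=1.23946\ldots$, which is recorded in \cite[Section~5.9]{Finch}.

\begin{lemma}\label{lem:lattice}
For $a\le1/100$ we have $\theta_j\ge1-2a$, $\theta_4\ge0.999$, and
\[
 \theta_3\le1+6a\Bigl(\log\frac{2+a}{a}-\frac2{1+a}\Bigr)\le1.2,\qquad
 \theta_j\le1+\frac{6a}{j-3}\quad(j\ge4).
\]
There is $a_0\le1/100$ with $\sB_{a_0}=2.64$, and $1.208\le G_{a_0}(0)\le1.24$.
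\end{lemma}

\begin{proof}
The planar walk returns after $2m$ steps with probability $\binom{2m}m^216^{-m}$, which is at most $1/(\pi(m+\frac14))$ by Wallis' inequality. Split the $N=2n$ steps between two coordinate planes and use partial fractions. This gives
\[
 P^N(0,0)\le\frac{4}{\pi^2(N+1)}\sum_m\binom N{2m}\frac{2^{-N}}{m+\frac14}.
\]
Since $\frac1{m+1/4}\le\frac2{2m+1}+\frac4{(2m+1)(2m+2)}$, the binomial theorem yields
\begin{equation}\label{eq:PN}
 P^N(0,0)\le\frac{2c_4}{(N+1)(N+2)}\Bigl(1+\frac5{N+1}\Bigr).
\end{equation}
For $N\ge10$ we have $5/(N+1)\le6/(N+3)$. The numbers of closed walks of lengths $0,2,4,6,8$ are $1,8,168,5120,190120$. Hence \eqref{eq:PN} holds for all even $N$ with $6/(N+3)$ in place of $5/(N+1)$. Summing against the Poisson weights gives the upper bound in
\[
 1-(1+T)e^{-T}\le\frac{T^2q_T(0)}{c_4}\le1+\frac6T\bigl(1-e^{-2T}-2Te^{-T}\bigr).
\]
The lower bound follows by integrating $e^{-T|\xi|^2/8}$ over $|\xi|\le\pi$. Now $\theta_j$ is the mean of the middle expression when $aT$ has the Gamma law of shape $j-2$. This proves the bounds on $\theta_j$.

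Next, $\sB_a=z^2\sum_N(N+1)P^N(0,0)z^N$ with $z=1/(1+a)$. Take $a=1/100$. The terms with $N\le8$ sum to less than $1.7877$. By \eqref{eq:PN}, the remaining terms sum to at most
\[
 2c_4\sum_{N\ge10\text{ even}}\Bigl(\frac{z^N}{N+1}+\frac4{(N+1)(N+2)}\Bigr)\le2c_4(0.9221+0.1901).
\]
Here we used the series for $z^{-1}\operatorname{artanh}z$ and $\log2$. Thus $\sB_{1/100}<2.64$, and $a_0$ exists. Since $-\partial_a\sB_a=2m_3/a\le1.2c_4/a$,
\[
 G_0(0)-G_{a_0}(0)=\int_0^{a_0}\sB_a\,da\le a_0(2.64+1.2c_4)\le0.0313.\qedhere
\]
\end{proof}

\subsection{Loop-soup estimates}

With holding times included, $\mu$ is the restriction of $\sum_x\int_0^\infty T^{-1}\Pp_x(\,\cdot\,;S_T=x)\,dT$ to loops that jump. We call $T$ the duration. We use the Mecke formula and the Harris inequality~\cite{LP}, and the BK inequality for disjoint sets of loops~\cite[Lemma~6.1]{Vog}. Three further results are imported.

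First, the determinant formula of Le Jan~\cite[Chapter~4]{LeJan} gives, for $x\ne0$,
\begin{equation}\label{eq:det}
 \int e^{-aT}\one_{\{0,x\in\ell\}}\,\mu(d\ell)=-\log\bigl(1-G_a(x)^2/G_a(0)^2\bigr).
\end{equation}
Second, for $\alpha\le1/4$, $r\ge1$ and $n\ge2$,
\begin{equation}\label{eq:gao}
 \Pp_\alpha(B_r\lr B_{nr}^c\text{ using loops of diameter at most }r)\le Ce^{-cn}.
\end{equation}
This is Gao's estimate \cite[Lemma~7.1]{Gao}, projected to the lattice as in \cite[Section~2.2]{Vog}. It holds for every $\alpha<1/2$, with constants depending on $\alpha$. Third, \cite[Proposition~9.1]{Vog} states that
\begin{equation}\label{eq:compare}
 p_\alpha(R)\asymp\alpha R^{-2}A_\alpha(R),\qquad0<\alpha\le1/4,\quad R\ge1 .
\end{equation}
We use \eqref{eq:compare} only for the uniform constants in \eqref{eq:uniform}.

The next lemma is an asymptotic form of \cite[Lemma~2.7]{CS}.

\begin{lemma}\label{lem:oneloop}
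As $\eta\to0$ and $R\to\infty$, uniformly in $A\subset B_{\eta R}$,
\[
 \mu(\ell\text{ meets }A\text{ and }B_R^c)=(c_\square+o(1))R^{-2}\capc(A).
\]
\end{lemma}

\begin{proof}
Let $Q(x,z)$ be the probability that the walk from $x$, after leaving $B_R$, first enters $A$ at $z$. Counting excursions as in the proof of \cite[Lemma~2.7]{CS}, the left side equals $\sum_{n\ge1}n^{-1}\tr Q^n$. The function $Q(\cdot,z)$ is nonnegative and harmonic in $B_R$. By the Harnack and difference estimates, $Q(x,z)=(1+O(\eta))Q(0,z)$ for $x\in A$. The last-exit formula, the relation $G_0(x)\sim2\pi^{-2}|x|^{-2}$ and the invariance principle give
\[
 \sum_zQ(0,z)=(c_\square+o(1))R^{-2}\capc(A)=o(1).
\]
The term $n=1$ therefore dominates.
\end{proof}

\section{Killed capacity and a growing family of soups}

\subsection{Equilibrium measures}

Let $X_s$ be the range of a walk started at $0$ and killed at rate $s>0$. Let $X_s^+$ be the set of sites that it enters by a jump. For a finite set $A$, put
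\[
 u_A^s(x)=\Pp(x+X_s\text{ meets }A),\qquad e_A^s=(s-\Delta)u_A^s,\qquad
 \capc_s(A)=\sum_xe_A^s(x)=s\sum_xu^s_A(x).
\]
Conditioning on the first jump gives
\begin{equation}\label{eq:escape}
 e_A^s(x)=(1+s)\one_A(x)\,\Pp(x+X_s^+\text{ avoids }A).
\end{equation}
The identity $u_A^s=G_se_A^s$ is the decomposition at the last visit to $A$. The value $e_A^s(x)$ increases with $s$, decreases when $A\ni x$ is enlarged, and is at most $1/G_s(0)\le1+s$.

The usual variational principles~\cite[Section~3.1]{Vog} read
\[
 \capc_s(A)=\min_{\psi=1\text{ on }A}\langle\psi,(s-\Delta)\psi\rangle
 =\Bigl(\min_\pi\langle\pi,G_s\pi\rangle\Bigr)^{-1},
\]
where $\pi$ ranges over probability measures on $A$. Thus $\capc_s(A)$ is concave in $s$, has derivative $\|u_A^s\|^2$, and equals $\capc(A)$ at $s=0$.

From now on we omit the killing rate when it equals $a$. Let $\Lambda_A$ be the inverse of the restriction of $G$ to $A\times A$, extended by zero. Then $H_A=G\Lambda_A\ge0$ is the hitting kernel of $A$, with $H_A1=u_A$ and $H_A^*1=e_A/a$. The form $\langle\psi,\Lambda_A\psi\rangle$ is the least energy of a function that agrees with $\psi$ on $A$. For $\phi_\xi(x)=e^{i\xi\cdot x}$ this gives
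\begin{equation}\label{eq:dia}
 \capc_a(A)\le\langle\phi_\xi,\Lambda_A\phi_\xi\rangle\le\capc_a(A)+\epsilon(\xi)\|u_A\|^2 .
\end{equation}
The lower bound holds because taking the modulus lowers the energy. For the upper bound, test with $\phi_\xi u_A$ and use $2u_A(x)u_A(x')\le u_A(x)^2+u_A(x')^2$.

\subsection{Levels}

Give each loop the mark $\mathsf U/T$, where the variables $\mathsf U$ are independent with the Gamma law of shape five. Fix $a_1\in(0,\infty]$. The soup $\cL^a$ at \emph{level} $a\le a_1$ consists of the loops with mark in $(a,a_1]$. We take $a_1=\infty$ except in the proof of Theorem~\ref{thm:lower}. A mark exceeds $a$ with probability
\[
 w(aT),\qquad w(u)=e^{-u}\sum_{j=0}^4\frac{u^j}{j!},\qquad 1-w(u)\le\min\{1,u\}^5 .
\]
As $t=\log(1/a)$ increases, loops enter at rate $\alpha$ times the sum of all translates of
\[
 \nu_a=a^5\int_0^\infty\frac{T^4}{4!}e^{-aT}\,\Pp_0(\,\cdot\,;S_T=0)\,dT .
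\]
Thus $a^{-5}\nu_a$ is the measure on closed paths made of five consecutive arcs, each weighted by $G$. Paths without a jump create no connection, so including them in $\nu_a$ is harmless.

Connections now refer to $\cL^a$. We write $\cC(U)$ for the union of the clusters that meet $U$, and $\cC_0=\cC(\{0\})$. A \emph{seed} $Z$ is either $\{0\}$ or an independent copy of some $X_s$. Define
\[
 k_Z(s)=\E\capc_s(\cC(Z)),\quad k_Z=k_Z(a),\quad
 \rho_Z=\frac{a\,\E\|u_{\cC(Z)}\|^2}{k_Z}\le1,\quad
 I_Z(U)=\sum_x\Pp(x+Z\lr U).
\]
The main quantities are
\[
 \lambda_a(s,s')=s'k_{X_{s'}}(s)=ss'\sum_x\Pp(x+X_s\lr X_{s'}),\qquad
 \kappa_a(s)=k_{\{0\}}(s).
\]
The first is symmetric, and is increasing and concave in each argument. Let $X,X',Y,Y'$ be independent copies of $X_a$. We abbreviate
\[
 \lambda=\lambda_a(a,a),\qquad\kappa=\kappa_a(a),\qquad\rho=\rho_X,\qquad\rho_0=\rho_{\{0\}},
\]
and regard these as functions of $t$.

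Put $\tau_a(x)=\Pp(0\lr x)$, and call a level \emph{regular} if $\sum_x(1+|x|^2)\tau_a(x)<\infty$. Suppose that $b$ is regular and $a<b$. By BK, $\tau_a\le\sum_{n\ge0}\tau_b*(J*\tau_b)^{*n}$, where $J(x)$ is the intensity of loops through $0$ and $x\neq0$ with mark in $(a,b]$. Since $\sum_x(1+|x|^2)J(x)\to0$ as $a\uparrow b$, regularity is an open condition. By monotone convergence, the sum defining regularity diverges on approach to the first irregular level, if there is one.

All statements below concern regular levels. Clusters are then finite, and dominated convergence shows that our quantities are continuous and that $\lambda,\kappa$ are continuously differentiable. Set
\[
 \Pi(Z,Z')=\sum_{x,x'}\int\Pp\bigl(\ell\lr x+Z,\ \ell\lr x'+Z',\ x+Z\not\lr x'+Z'\bigr)\,\nu_a(d\ell).
\]
The Mecke formula gives, for fixed $s$ and $s'$,
\begin{equation}\label{eq:russo}
 \partial_t\lambda_a(s,s')=\alpha ss'\,\Pi(X_s,X_{s'}),\qquad
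 \partial_t\kappa_a(s)=\alpha s\,\Pi(X_s,\{0\}).
\end{equation}
Adding the derivatives in the killing rates, we obtain
\begin{equation}\label{eq:flow}
 \lambda'=-2\rho\lambda+\alpha a^2\Pi(X,Y),\qquad
 \kappa'=-\rho_0\kappa+\alpha a\,\Pi(X,\{0\}).
\end{equation}

\subsection{Loops that meet two sets}

\begin{lemma}\label{lem:two}
The weight of the closed paths made of $j$ arcs that meet both $A$ and $A'$ is at most
\begin{equation}\label{eq:arcs}
 j\sum_{i=0}^j\tr\bigl(\Lambda_AG^{i+1}\Lambda_{A'}G^{j+1-i}\bigr).
\end{equation}
For any two seeds,
\begin{equation}\label{eq:twoseeds}
 \Pi(Z,Z')\le\int I_ZI_{Z'}\,d\nu_a\le30k_Zk_{Z'}\ints g^7(1+\rho_Zy)(1+\rho_{Z'}y).
\end{equation}
\end{lemma}

\begin{proof}
The arcs that meet $A$ have kernel $G\Lambda_AG$. Those that visit $A'$ at or after their first visit to $A$ have kernel $G\Lambda_AG\Lambda_{A'}G$. Take a union bound over the arcs that meet the two sets. Distinct arcs give the terms $1\le i<j$ of \eqref{eq:arcs}. A single arc, with its two possible orders, gives $i=0$ and $i=j$.

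In the definition of $\Pi$ the two connections use different clusters, so BK gives the first inequality in \eqref{eq:twoseeds}. For the second, apply \eqref{eq:arcs} with $j=5$ to independent copies of $\cC(Z)$ and $\cC(Z')$. The sum of $\E\Lambda_{x+\cC(Z)}$ over $x$ is a convolution operator with symbol $\E\langle\phi_\xi,\Lambda_{\cC(Z)}\phi_\xi\rangle$. By \eqref{eq:dia}, this symbol lies between $0$ and $k_Z(1+\rho_Zy)$. Each of the $30$ traces contains seven factors $G$.
\end{proof}

\section{A closed system of inequalities}\label{sec:ineq}

Throughout this section $a\le1/100$. Define
\begin{gather*}
 f(x)=\Pp(x+X\lr Y),\qquad\bar e=\E e_{\cC(Y)},\\
 \Theta(x)=\E[e_{\cC_0}(0)e_{\cC_0}(x)],\qquad M=a\sum_x|x|^2\Theta(x).
\end{gather*}
Then $f=G\bar e$ and $\sum_xf(x)=\lambda/a^2$. The quantity $M$ measures how far apart the two ends of a connection lie.

\subsection{Removing the free parts of the walks}

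\begin{lemma}\label{lem:vertex}
The function $V=(a-\Delta)^2f$ satisfies $\sum_xV(x)=\lambda$ and $V\le\Theta$. Hence, for every bounded function $W\le W(0)$,
\begin{equation}\label{eq:pascal}
 \langle V,W\rangle\ge\lambda W(0)-\sum_x\Theta(x)\bigl(W(0)-W(x)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
 a^2\sum_x|x|^2\bar e(x)\le\lambda+M,\qquad a^3\sum_x|x|^2f(x)\le2\lambda+M .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cD=\cC(X^+)$. By \eqref{eq:escape} and translation invariance,
\[
 \bar e(-x)=(1+a)\Pp(x+Y\text{ meets }\cC_0\text{ and avoids }\cD)
 =(1+a)\E[u_{\cC_0\cup\cD}(x)-u_\cD(x)].
\]
Since $\bar e$ is symmetric, $V=(1+a)\E[e_{\cC_0\cup\cD}-e_\cD]$. If $X^+$ meets $\cC_0$, then $\cC_0\subset\cD$ and the difference vanishes. Otherwise it is at most $e_{\cC_0}$ on $\cC_0$ and nonpositive elsewhere. Averaging over $X^+$ with \eqref{eq:escape} gives $V\le\Theta$. The remaining claims follow from $\bar e=GV$, $f=G^2V$ and $\sum_x|x|^2G(x)=a^{-2}$.
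\end{proof}

Lemma~\ref{lem:vertex} and the inequality $\tau_a\le f$ show that regularity cannot be lost while $\lambda$ and $M$ stay bounded.

\subsection{The effect of new loops}

For a loop $\ell$ let $f_\ell(x)=\Pp(x+X\lr\ell)$. Put
\[
 F(x)=\alpha\sum_z\int f_{z+\ell}(x)f_{z+\ell}(0)\,\nu_a(d\ell),\qquad
 \Gamma=a^2\sum_xF(x),\qquad\Gamma_2=a^3\sum_x|x|^2F(x).
\]

\begin{lemma}\label{lem:gain}
We have $\lambda'\le-2\rho\lambda+\Gamma$. For $u\ge0$ and $c>0$,
\begin{align}
 M(t)&\le e^{-u}M(t-u)+\int_0^ue^{-u'}\Gamma_2(t-u')\,du',\label{eq:M}\\
 \sum_x\Theta(x)\min\{1,ca|x|^2\}&\le ce^{-u}M(t-u)+\int_{t-u}^t\Gamma .\label{eq:window}
\end{align}
Furthermore,
\begin{equation}\label{eq:Gamma}
 \Gamma\le\alpha c_4\lambda^2(\theta_7+1.56\rho),\qquad
 \Gamma_2\le\alpha c_4\lambda(14.85\lambda+6.97M),
\end{equation}
where $\theta_7$ is replaced by its upper bound $1.015$ in the explicit estimates, and the coefficient $1.56$ by $1.6$ if $\theta_7$ is kept.
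\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:flow} and \eqref{eq:twoseeds}.

The product $e_{\cC_0}(0)e_{\cC_0}(x)$ decreases in $t$ once $x$ has joined $\cC_0$. Apply the Mecke formula to the loop that joins them. This gives $\Theta_t\le\Theta_{t-u}+\int_{t-u}^t\mathcal N$, where
\[
 \mathcal N(x)=\alpha\sum_z\int\E\bigl[e_{\cC(z+\ell)}(0)\,e_{\cC(z+\ell)}(x);\,0\not\lr x\bigr]\nu_a(d\ell).
\]
The function $G^2\mathcal N(x)$ is the intensity of loops for which the walks from $x$ and $0$ make their last visits to the cluster of the loop in different clusters of $\cL^a$. By BK, $G^2\mathcal N\le F$. Hence $\sum_x\mathcal N(x)\le\Gamma$ and $a\sum_x|x|^2\mathcal N(x)\le\Gamma_2$. This proves \eqref{eq:M} and \eqref{eq:window}.

By \eqref{eq:twoseeds} and convexity in $\rho\in[0,1]$,
\[
 \Gamma\le30\alpha\lambda^2[(1-\rho)m_7+\rho m_5]=\alpha c_4\lambda^2[(1-\rho)\theta_7+2.5\rho\theta_5].
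\]
Lemma~\ref{lem:lattice} gives $0.98\le\theta_7\le1.015$ and $\theta_5\le1.03$. The bracket is therefore at most $1.015+1.56\rho$, and also at most $\theta_7+1.6\rho$.

For $\Gamma_2$, use \eqref{eq:arcs} with $j=5$, where $A,A'$ are independent copies of $\cC(Y)$ and $\cC(x+X)$. The terms $i$ and $5-i$ agree by transposition. The traces with $i=0,1,2$ are
\[
 \tr(H_AH_{A'}G^5),\qquad\tr(H_A^*H_{A'}G^5),\qquad\tr(H_A^*GH_{A'}G^4).
\]
All these kernels are nonnegative. Bounding the last factor by its value at zero gives
\[
 F\le10\alpha\bigl[a\,m_5\,\bar e*f+a^2m_5\,f*f+a^3m_4\,f*G*f\bigr].
\]
Second moments of symmetric functions add under convolution. By \eqref{eq:moments},
\[
 \Gamma_2\le10\alpha\bigl[(7m_5+5m_4)\lambda^2+(4m_5+2m_4)\lambda M\bigr].
\]
Insert $\theta_4\le1.06$ and $\theta_5\le1.03$.
\end{proof}

\subsection{Screening}

\begin{lemma}\label{lem:loss}
Let $\delta=\lambda^{-1}\sum_x\Theta(x)\min\{1,2.61a|x|^2\}$. Then
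\begin{equation}\label{eq:loss}
 1\le\delta+1.81\rho+1.245\sqrt{\rho/(c_4\lambda)} .
\end{equation}
If $a$, $\rho$ and $M/\lambda$ are all at most $\varepsilon\le1/100$, then
\begin{equation}\label{eq:sharploss}
 \rho\ge c_4\lambda\bigl(1-C\varepsilon\log(1/\varepsilon)\bigr).
\end{equation}
\end{lemma}

\paragraph{Proof idea.}
We test $u_{\cC(Y)}$ against a smoothed occupation measure of $Y$. The error is the probability of a double contact. This error is bounded by $\rho$, the quantity that we are estimating.

\begin{proof}
Let $\Phi$ be the kernel with $\widehat\Phi=g/(1+\varepsilon y)$, where $0<\varepsilon\le1$. Write $u=u_{\cC(Y)}$, and let $\pi$ be the occupation measure of the walk $Y$. Cutting $Y$ at the point marked by $\pi$ gives two independent killed walks. Therefore
\[
 a\,\E\langle u,\Phi\pi\rangle=\sum_x\Phi(x)\Pp(x+X\lr Y\cup Y')=\langle2f-\beta,\Phi\rangle,
\]
where $\beta(x)=\Pp(x+X\lr Y,\ x+X\lr Y')$.

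Exchanging the roles of the walks shows that $\beta=\E u^2$, so $\sum_x\beta(x)=\rho\lambda/a^2$. The event defining $\beta$ is preserved when a step is put in front of the first walk. Hence $(a-\Delta)\beta\ge0$, and
\[
 \langle\beta,\Phi\rangle\le a\sum_x\beta(x)\,(G\Phi)(0)=\rho\lambda\ints g\widehat\Phi .
\]
Also $\E|\widehat\pi|^2=2\widehat G/a$, so $\E\|\Phi\pi\|^2=2\ints g\widehat\Phi^2$. With $W=G^2\Phi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 2\langle V,W\rangle\le\rho\lambda\ints g\widehat\Phi+\Bigl(2\rho\lambda\ints g\widehat\Phi^2\Bigr)^{1/2}.
\end{equation}

Take $\varepsilon=1$. Then $W\ge0$, $W(0)=m_4$ and $m_3/m_4-1\le2.61$. By \eqref{eq:W} and \eqref{eq:pascal}, $\langle V,W\rangle\ge m_4\lambda(1-\delta)$. Dividing \eqref{eq:CS} by $2m_4\lambda$ gives
\[
 1-\delta\le\frac{3\theta_3}{2\theta_4}\rho+\frac1{\theta_4}\sqrt{\frac{3\theta_5\rho}{2c_4\lambda}},
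\]
and \eqref{eq:loss} follows from Lemma~\ref{lem:lattice}.

For small $\varepsilon$, put $\mathsf L=\ints g\widehat\Phi\le C\log(1/\varepsilon)$. Then $W(0)\ge m_3-\varepsilon\mathsf L$, $W(0)-W(x)\le a|x|^2\mathsf L$ and $\ints g\widehat\Phi^2\le m_3$. Thus \eqref{eq:pascal} and \eqref{eq:CS} give
\[
 2m_3\lambda-(2\varepsilon\lambda+2M+\rho\lambda)\mathsf L\le\sqrt{2m_3\rho\lambda}.
\]
Since $2m_3\ge c_4(1-2a)$, this proves \eqref{eq:sharploss}.
\end{proof}

\section{Decay of the connection rate}\label{sec:boot}

Our aim is the following property, for some level $a_0\le1/100$:
\begin{equation}\label{eq:H}
 \text{every level }a\le a_0\text{ is regular, and }\lambda\le C/t,\quad M\le C/t^2 .
\end{equation}

\begin{proposition}\label{prop:quarter}
If $a_1=\infty$ and $\alpha\le1/4$, then \eqref{eq:H} holds with absolute constants.
\end{proposition}

\paragraph{Proof idea.}
A sum over chains bounds $\lambda$ and $M$ at the level $a_0$ of Lemma~\ref{lem:lattice}. We then compare them with slowly decreasing barriers. If $\lambda$ reached its barrier, screening would be no stronger than attachment at that moment. This contradicts Lemma~\ref{lem:loss}.

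\begin{proof}
\emph{Step 1: the initial level.} Let $a=a_0$, so that $\sB_a=2.64$ and $G(0)^{-2}\le0.6853$. We claim that, for $x\ne0$, the intensity of loops of $\cL^a$ through $0$ and $x$ is at most
\[
 J(x)=\frac{0.255}{G(0)^2}\iint w(a(T+T'))\,q_T(x)q_{T'}(x)\,dT\,dT' .
\]
Expand $w$ into its five terms. For $1\le j\le4$, the measure $(aT)^je^{-aT}\mu/j!$ is $a^j/j$ times the measure on closed paths with $j$ arcs. Apply \eqref{eq:arcs} to the sets $\{0\}$ and $\{x\}$. For $j=0$, use \eqref{eq:det}. There $G(x)/G(0)\le1-1/G_0(0)<0.194$, so the logarithm is at most $1.02\,G(x)^2/G(0)^2$. Since $1.02\alpha\le0.255$, the claim follows.

Put $J(0)=0$. The omitted double integral at $x=0$ is at least $G(0)^2$. Hence
\[
 \mathsf j:=\sum_xJ(x)\le0.255\Bigl[G(0)^{-2}\Bigl(\sB_a+c_4\sum_{j=1}^4\frac{\theta_{j+2}}j\Bigr)-1\Bigr]\le0.3713 .
\]
Integration by parts in $\xi$ gives $\sum_x|x|^2q_T(x)q_{T'}(x)\le\frac{TT'}{T+T'}q_{T+T'}(0)$, because the Laplacian of $\epsilon$ is $1-\epsilon\le1$. Therefore
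\[
 a\sum_x|x|^2J(x)\le\frac{0.255}{G(0)^2}\,\frac{c_4}6\sum_{j=3}^7\theta_j\le0.0629 .
\]
By BK, $\tau_a\le\sum_{n\ge0}J^{*n}$, so the level is regular. Since $\Theta\le G(0)^{-2}\tau_a$,
\begin{equation}\label{eq:M0}
 M\le0.6853\cdot0.0629/(1-\mathsf j)^2\le0.11 .
\end{equation}

Next, $1=f(0)=\langle V,G^2\rangle$. By \eqref{eq:pascal},
\[
 \lambda\le\frac1{\sB_a}+\sum_x\Theta(x)\Bigl(1-\frac{G^2(x)}{\sB_a}\Bigr)
 \le\frac1{\sB_a}+G(0)^{-2}\Bigl[\frac{\mathsf j}{1-\mathsf j}-\sum_{|x|=1}J(x)\frac{G^2(x)}{\sB_a}\Bigr].
\]
For $|x|=1$, the equation $(a-\Delta)G^2=G$ at the origin gives $G^2(x)\ge\sB_a-G(0)\ge1.4$. In the same way $G(x)\ge G(0)-1$, so $J(x)\ge0.255(1-1/1.208)^2$. The last sum is therefore at least $0.032$, and
\[
 \lambda\le0.3788+0.6853(0.5906-0.032)<0.762 .
\]

\emph{Step 2: the barriers.} Let $t_0=\log(1/a_0)$ and
\[
 \lambda_*=0.765,\qquad\mathsf h=0.0776\ge\alpha c_4\lambda_*,\qquad
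 v(t)=\frac1{1+10^{-4}(t-t_0)} .
\]
Note that $v'=-10^{-4}v^2$ and $v(t-u)\le(1+10^{-4}u)v(t)$. We show that
\begin{equation}\label{eq:barrier}
 \lambda<\lambda_*v,\qquad M<2.52\lambda_*v^2
\end{equation}
for all $t\ge t_0$. Both inequalities hold at $t_0$, and regularity persists as long as they hold. Suppose that one of them first becomes an equality at time $t$.

On $[t_0,t]$, \eqref{eq:Gamma} gives $\Gamma_2\le\mathsf h(14.85+6.97\cdot2.52)\lambda_*v^2\le2.516\lambda_*v^2$. By \eqref{eq:M} and \eqref{eq:M0},
\[
 M(t)\le2.516\lambda_*v(t)^2\int_0^\infty e^{-u}(1+10^{-4}u)^2\,du<2.52\lambda_*v(t)^2 .
\]
So $\lambda(t)=\lambda_*v(t)$, and $\lambda'(t)\ge-10^{-4}\lambda_*v(t)^2$.

On $[t_0,t]$ we also have $\Gamma\le1.015\mathsf h\lambda_*v^2+1.56\mathsf h\rho\lambda$ and $2\rho\lambda\le\Gamma-\lambda'$. Eliminating $\rho\lambda$ gives
\begin{equation}\label{eq:elim}
 \Gamma\le0.08384\lambda_*v^2-\eta\lambda',\qquad\eta=\frac{0.78\mathsf h}{1-0.78\mathsf h}<0.065 .
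\end{equation}
At time $t$ this yields $2\rho\lambda\le0.084\lambda_*v^2$, and hence $\rho\le0.042v$.

\emph{Step 3: the contradiction.} Let $u=\min\{4.4,t-t_0\}$. Integrate \eqref{eq:elim} over $[t-u,t]$, and use
\[
 \lambda(t-u)-\lambda(t)\le\lambda_*\bigl(v(t-u)-v(t)\bigr)=10^{-4}\lambda_*\int_{t-u}^tv^2 .
\]
We obtain $\int_{t-u}^t\Gamma\le0.084u\lambda_*v(t)^2$. Now apply \eqref{eq:window} with $c=2.61$. If $u=4.4$, then \eqref{eq:barrier} gives
\[
 \delta\le2.61e^{-4.4}\cdot2.52\cdot1.001+0.084\cdot4.4<0.451 .
\]
If $u<4.4$, then \eqref{eq:M0} gives $\delta\le0.376e^{-u}+0.084u\le0.376$. In either case \eqref{eq:loss} implies
\[
 1\le0.451+1.81\cdot0.042+1.245\sqrt{0.042/(0.765c_4)}<0.99 .
\]
This contradiction proves \eqref{eq:barrier}, and hence \eqref{eq:H}.
\end{proof}

\begin{proposition}[A single-scale criterion]\label{prop:criterion}
For every $\alpha<2$ there is $\varepsilon>0$ with the following property. If $\lambda\le\varepsilon$ and $M\le\varepsilon^2$ at a regular level $a_0\le\min\{\varepsilon,a_1\}$, then \eqref{eq:H} holds, with constants depending on $\alpha$ and $a_0$.
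\end{proposition}

\begin{proof}
Let $\varsigma=(2-\alpha)c_4/2$ and $\bar\lambda=(1/(2\varepsilon)+\varsigma(t-t_0))^{-1}$, where $t_0=\log(1/a_0)$. Use the barriers $\lambda<\bar\lambda$ and $M<100\bar\lambda^2$. For small $\varepsilon$, we have $\Gamma_2\le18\bar\lambda^2$ up to the first contact, and $\bar\lambda(t-u)\le(1+u)\bar\lambda(t)$. Then \eqref{eq:M} gives $M\le91\bar\lambda^2$.

At the first contact we thus have $\lambda=\bar\lambda$ and $2\rho\lambda\le\Gamma+\varsigma\lambda^2$. By \eqref{eq:Gamma}, first $\rho\le C\varepsilon$, and then $2\rho\le(\alpha c_4+\varsigma+C\varepsilon)\lambda$. Since $\alpha c_4+\varsigma<2c_4$, this contradicts \eqref{eq:sharploss} when $\varepsilon$ is small.
\end{proof}

\section{The expected capacity of the cluster}\label{sec:flow}

In this section we assume $\alpha<2$ and \eqref{eq:H}. Constants may depend on $\alpha$ and on those in \eqref{eq:H}, but they are absolute in the setting of Proposition~\ref{prop:quarter}. We take $t$ large where necessary.

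\begin{proposition}\label{prop:kappa}
There is $\mathsf A'\asymp1$ such that $\kappa_a(0)=\mathsf A't^\gamma(1+O(t^{-1/4}))$.
\end{proposition}

We prove this by evaluating each term of \eqref{eq:flow}. First note that $\lambda\asymp1/t$. Indeed, if $\pi$ is the occupation measure of $Y$, the energy principle and Cauchy--Schwarz give
\[
 \lambda\ge\frac{a(\E|\pi|)^2}{\E\langle\pi,G\pi\rangle}=\frac1{2\sB_a}.
\]

\subsection{Other killing rates and triple contacts}

Let $\kappa^*=\kappa^*(t)$ be the supremum of $\kappa$ over the levels in $[a,a_0]$.

\begin{lemma}\label{lem:off}
For $a\le s\le1$, put $L_s=t/\log(e/s)$, so that $L_s\le1+\log(s/a)$. Then
\[
 \lambda_a(s,s)\le Ct^{-1}L_s^C,\qquad\kappa_a(s)\le C\kappa^*L_s^C .
\]
In particular, $\chi:=\E|\cC_0|\le\lambda_a(1,1)\le Ct^C$.
\end{lemma}

\begin{proof}
Start at the level $\min\{s,a_0\}$, where the bounds hold by \eqref{eq:H} and concavity. Put $h=\lambda_a(s,a)$. By \eqref{eq:russo} and \eqref{eq:twoseeds},
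\[
 h'\le C\lambda h,\qquad\partial_t\lambda_a(s,s)\le Ch^2,\qquad\partial_t\kappa_a(s)\le C\kappa h .
\]
The first inequality gives $h\le Ct^{-1}L_s^C$. Now integrate the other two.
\end{proof}

For a killed walk we have Kac's moment bound
\begin{equation}\label{eq:kac}
 \E I_Z(X_s)^3\le6\bigl(k_Z(s)/s\bigr)^3 .
\end{equation}
To see this, write the cube as a sum over translates of three independent copies of $\cC(Z)$. Order their hitting times and apply the strong Markov property.

The functional $I_Z$ is increasing and subadditive. Splitting a bridge of duration $T$ into halves, we obtain from \eqref{eq:kac} that
\begin{equation}\label{eq:bridge}
 \E^{\rm br}_TI_Z(\ell)^3\le C\bigl(Tk_Z(1/T)\bigr)^3 .
\end{equation}
Similarly, each half of a loop has a law under $\nu_a$ that is bounded by $Ca^2$ times the law of $X$.

\begin{lemma}\label{lem:tripod}
Let $\bar k_X=1/(at)$ and $\bar k_{\{0\}}=\kappa^*$. For $Z=X$ or $Z=\{0\}$,
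\begin{equation}\label{eq:tripod}
 \sum_{x,x'}\E\,\#\{\text{clusters meeting }Z,\ x+Y\text{ and }x'+Y'\}\le Ca^{-3}t^{-2}\bar k_Z .
\end{equation}
Equivalently,
\begin{equation}\label{eq:capmoments}
 \E\bigl[\capc_a(\cC_0)^3/|\cC_0|\bigr]\le\frac C{at^3},\qquad
 \E\capc_a(\cC_0)^2\le\frac{C\kappa^*}{at^2}.
\end{equation}
\end{lemma}

\begin{proof}
A cluster counted in \eqref{eq:tripod} is either a single site or contains a loop that is joined to the three sets by disjoint chains. Such a loop is the branch point of a minimal connecting tree. Apply the Mecke formula and BK to it.

Single sites and loops of duration at most one contribute at most $Ca^{-2}\chi^2\,\E|\cC(Z)|$, which is negligible. By H\"older's inequality, \eqref{eq:bridge} and Lemma~\ref{lem:off}, the other loops contribute at most
\[
 C\int_1^\infty w(aT)\,k_X(1/T)^2k_Z(1/T)\,dT
 \le\frac{C\bar k_Z}{(at)^2}\int_0^\infty w(aT)\Bigl(1+\log_+\frac1{aT}\Bigr)^CdT .
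\]
The last integral is $C/a$. Finally, $\sum_xu_A(x)=\capc_a(A)/a$, so translation invariance turns \eqref{eq:tripod} into \eqref{eq:capmoments}.
\end{proof}

\subsection{The screening terms}

\begin{lemma}\label{lem:rho}
We have $\kappa^*\le C\kappa$, $\kappa_a(0)=\kappa(1+O(1/t))$, and
\[
 \rho_0\le Ct^{-2}\log t,\qquad\rho=c_4\lambda(1+O(t^{-1/4})).
\]
\end{lemma}

\begin{proof}
We have $0\le G_0-G\le Cat$ pointwise. The energy principle then gives $\capc_a(A)-\capc(A)\le Cat\capc_a(A)^2$. By \eqref{eq:capmoments}, $0\le\kappa-\kappa_a(0)\le C\kappa^*/t$. Since $\kappa_a(0)$ is increasing in $t$ and bounded below, it follows that $\kappa^*\le C\kappa_a(0)$. This proves the first two claims.

For $2a\le s\le1$, additional killing at rate $s-a$ shows that $u_A\le u_A^s+sG_sGe_A$. Taking norms,
\begin{equation}\label{eq:usplit}
 \|u_A\|^2\le4|A|/s+C\log(s/a)\capc_a(A)^2 .
\end{equation}
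Choose $s=at^{C'}$ with $C'$ large. Then \eqref{eq:capmoments} gives the bound on $\rho_0$.

Next, $\rho\lambda=a^2\sum_x\Pp(x+X\lr Y,\ x+X'\lr Y)$. The event that one cluster meets all three walks contributes at most
\[
 a\,\E\bigl[\|u_{\cC_0}\|^2\capc_a(\cC_0)/|\cC_0|\bigr]\le Ct^{-3}\log t,
\]
by \eqref{eq:usplit} and \eqref{eq:capmoments}. On the complementary event, BK allows us to use two independent soups. For any sets $A,A'$, the strong Markov property gives
\begin{equation}\label{eq:both}
 \sum_x\Pp(x+X\text{ meets }A\text{ and }A')\le\frac2a\langle e_A,Ge_{A'}\rangle .
\end{equation}
Writing $\|\psi\|_G^2=\langle\psi,G\psi\rangle$, we conclude that $\rho\lambda\le2a\|\bar e\|_G^2+Ct^{-3}\log t$.

Let $\bar e_s=\E e_{\cC(X_s)}$. For $s<s'$, cut $X_s$ into pieces killed at rate $s'$. Equilibrium measures are subadditive, so $\bar e_s\le\bar e_{s'}+s'G_s\bar e_{s'}$. Since $s'\sum_x\bar e_{s'}(x)=\lambda_a(a,s')$,
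\[
 \|\bar e_s\|_G\le\|\bar e_{s'}\|_G+\lambda_a(a,s')\bigl(G_s^2G(0)\bigr)^{1/2}.
\]
Here $G_s^2G(0)\le C/s$, and $\|\bar e_s\|_G\le Ct^C$ for $s\in[\frac12,1]$. Take one step from $a$ to $na$, where $2\le n\le t$, and then take dyadic steps. Lemma~\ref{lem:off} gives
\[
 \sqrt a\,\|\bar e\|_G\le\sqrt{m_3}\,\lambda_a(a,na)+Ct^{-1}n^{-1/2}(\log2n)^C .
\]
With $n=2$ we obtain $\rho\le C/t$. By concavity, $\lambda_a(a,na)\le\lambda(1+n\rho)$. The choice $n=t^{2/3}$ now gives the upper bound on $\rho$. The lower bound is \eqref{eq:sharploss} with $\varepsilon=C/t$.
\end{proof}

\subsection{The attachment terms}

\begin{lemma}\label{lem:Pi}
For $Z=Y$ or $Z=\{0\}$, we have $\Pi(X,Z)=c_4k_Xk_Z(1+O(t^{-1/2}))$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{eq:twoseeds}. For the lower bound, we first show that $I_Z(\ell)$ is close to $k_ZT$ in $L^2(\nu_a)$.

The measure $T\nu_a$ is $5a^5$ times the measure on closed paths with six arcs. By Bonferroni's inequality, those that meet a set $A$ have weight at least
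\[
 6\tr(\Lambda_AG^7)-C\sum_{i=1}^3\tr\bigl(H_A^*G^{i-1}H_AG^{7-i}\bigr)
 \ge6G^7(0)\capc_a(A)-Ca^{-4}\|u_A\|^2 .
\]
We used \eqref{eq:dia} for the first term, and $G^{7-i}(x)\le G^{7-i}(0)$ for the others. Thus $\int TI_Z\,d\nu_a\ge30m_7k_Z(1-C\rho_Z)$. Also $\int T^2d\nu_a=30m_7$, and $\int I_Z^2\,d\nu_a\le30m_7k_Z^2(1+C\rho_Z)$ by \eqref{eq:twoseeds}. Hence $\int(I_Z-k_ZT)^2d\nu_a\le Ck_Z^2/t$, and
\[
 \int I_XI_Z\,d\nu_a=c_4k_Xk_Z(1+O(t^{-1/2})).
\]

By the Harris inequality, $\Pi(X,Z)$ is at least this integral minus the total weight of the event that $\ell$, $x+X$ and $x'+Z$ are pairwise connected. Suppose first that one cluster meets all three. Applying \eqref{eq:tripod} to the halves of $\ell$ bounds the weight by $C\bar k_Z/(at^2)\le Ck_Xk_Z/t$. For $Z=\{0\}$ this is the only case.

Otherwise $Z=Y$, and the three connections use different clusters. Write $I=I_X$ and $\bar e_U=\E e_{\cC(U)}$, so that $\bar e_U$ has mass $aI(U)$. By BK and \eqref{eq:both}, the weight is at most
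\[
 \frac2a\int\E\sum_{x'}\Pp(\ell\lr x'+Y\mid Y)\,\langle\bar e_\ell,G\bar e_{x'+Y}\rangle\,\nu_a(d\ell).
\]
Use $G\le\int_0^{T_1}q_T\,dT+C/T_1$, with $T_1=a^{-1}t^{-1/2}$. In the first part we bound the connection probability by one. This gives
\[
 2aT_1\,\E I(Y)\int I\,d\nu_a\le Ca^{-2}t^{-5/2}.
\]
In the second part we use $2I(\ell)I(Y)\le I(\ell)^2+I(Y)^2$. Averaging the connection probability over $Y$ or over $\ell$, and applying \eqref{eq:kac}, gives
\[
 \frac{Ca}{T_1}\Bigl(\int I^3d\nu_a+a^2\E I(Y)^3\Bigr)\le Ca^{-2}t^{-5/2}.
\]
Since $k_X^2\asymp a^{-2}t^{-2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Insert Lemmas~\ref{lem:rho} and \ref{lem:Pi} in \eqref{eq:flow}, recalling that $k_X=\lambda/a$. We obtain
\[
 (1/\lambda)'=(2-\alpha)c_4+O(t^{-1/4}),\qquad
 (\log\kappa)'=\alpha c_4\lambda+O(t^{-3/2}).
\]
Thus $(\log\kappa)'=\gamma/t+O(t^{-5/4})$. Integrate, and use $\kappa_a(0)=\kappa(1+O(1/t))$.
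\end{proof}

\section{One-arm probabilities}\label{sec:arm}

\subsection{Proof of the main theorem}

Let $\alpha\le1/4$ and $a_1=\infty$, so that Section~\ref{sec:flow} applies. Put $L=\log R$ and $\mathsf A(\alpha)=2^\gamma\mathsf A'$. Fix the level $a=L^{10}R^{-2}$, and let $\cD$ be the origin cluster in $\cL^a$. Call a loop \emph{large} if its mark is at most $a$. The large loops are independent of $\cD$.

A bridge of duration $T$ has diameter greater than $r$ with probability at most $Ce^{-cr^2/T}+Ce^{-cr}$. Also $w(aT)\le Ce^{-aT/2}$. Hence the loops of $\cL^a$ that meet $B_R$ and have diameter greater than $R/L^3$ have total intensity at most $Ce^{-cL^2}$. By \eqref{eq:gao},
\begin{equation}\label{eq:confined}
 \Pp(\cD\not\subset B_{R/L})\le Ce^{-cL^2}.
\end{equation}
Proposition~\ref{prop:kappa}, \eqref{eq:capmoments} and Cauchy--Schwarz now give
\begin{equation}\label{eq:capD}
 \E[\capc(\cD);\cD\subset B_{R/L}]\sim\mathsf A(\alpha)L^\gamma .
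\end{equation}
The loops inside $B_R$ of duration greater than $R^2L^2$ also have intensity at most $Ce^{-cL^2}$, by the exponential tail of the exit time. We ignore them below.

\emph{Capacity.} If $\cD\subset B_R$, then $\cD\subset K_R$. So \eqref{eq:capD} is a lower bound for $A_\alpha(R)$. For the upper bound, take the level $a'=L^{-n}R^{-2}$, with $n$ a large constant. The set $K_R$ lies in the origin cluster of $\cL^{a'}$ unless that cluster meets a loop inside $B_R$ of mark at most $a'$. By Lemma~\ref{lem:off}, this has probability at most
\[
 CL^C\int_0^{R^2L^2}(a'T)^5(1+T)q_T(0)\frac{dT}T\le CL^{C+8-5n}R^{-2}.
\]
Since $\capc(B_R)\le CR^2$, we get $A_\alpha(R)\le\kappa_{a'}(0)+o(1)$. This proves the first part of \eqref{eq:main}, uniformly in $\alpha$. Together with \eqref{eq:compare}, it proves \eqref{eq:uniform}.

\emph{Lower bound for the arm.} Condition on $\cD$, and suppose that $\cD\subset B_{R/L}$. By Lemma~\ref{lem:oneloop}, the number of large loops that meet $\cD$ and $B_R^c$ is Poisson with mean $\alpha(c_\square+o(1))R^{-2}\capc(\cD)=o(1)$. The lower bound in \eqref{eq:main} follows from \eqref{eq:capD}.

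\emph{Upper bound for the arm.} Fix $\eta\in(0,1/2)$ and put $\zeta=(\log L)^{-2}$. Take a chain of distinct loops from $0$ to $B_R^c$, stopped at its first loop that leaves $B_R$. By \eqref{eq:confined}, we may assume that $\cD\subset B_{R/L}$. The chain then contains a first large loop $\ell$, and $\ell$ meets $\cD$. One of three cases occurs.
\begin{enumerate}
\item The loop $\ell$ leaves $B_{(1-\eta)R}$.
\item The loop $\ell$ stays in $B_{(1-\eta)R}$, and all later loops have diameter at most $\zeta R$.
\item The loop $\ell$ stays in $B_{(1-\eta)R}$, and loops inside $B_R$ join it to a later loop of diameter greater than $\zeta R$.
\end{enumerate}
By Lemma~\ref{lem:oneloop} and \eqref{eq:capD}, the first case has probability at most
\[
 (1+o(1))(1-\eta)^{-2}\alpha c_\square\mathsf A(\alpha)R^{-2}L^\gamma .
\]

A large loop meets $\cD$ with probability at most $Ca\chi\le CL^CR^{-2}$. In the second case there is also a disjoint crossing from $B_{(1-\eta)R}$ to $B_R^c$. By \eqref{eq:gao} and a covering argument, such a crossing has probability at most $C\zeta^{-4}e^{-c\eta/\zeta}$. This is smaller than every power of $1/L$. By BK, the second case has probability $o(R^{-2})$.

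For the third case, use the level $b=R^{-5}$. With probability $1-o(R^{-2})$, every loop inside $B_R$ belongs to $\cL^b$. Covering $B_R$ by $C\zeta^{-4}$ boxes and applying Lemma~\ref{lem:oneloop} shows that, for $A\subset B_R$,
\[
 \mu(\ell'\text{ meets }A\text{ and has diameter greater than }\zeta R)\le C\zeta^{-6}R^{-2}\capc(A).
\]
At level $b$ we have $\E\capc(\cC(\ell))\le bI_{X_b}(\ell)$. By the Mecke formula and BK, the third case therefore has probability at most
\[
 o(R^{-2})+\frac C{\zeta^6R^2}\int_0^{R^2L^2}\min\{1,aT\}^5q_T(0)\,
 \E_T^{\rm br}\bigl[I_{\{0\}}(\ell)\,bI_{X_b}(\ell)\bigr]\frac{dT}T ,
\]
with both functionals computed at level $b$. The range $T\le R$ is negligible because of the factor $(aT)^5$. For $T\ge R$, \eqref{eq:bridge} and Lemma~\ref{lem:off} bound the expectation by $CT^2L^{\gamma-1}$. The integral is thus at most $CL^{\gamma-1}\log L$, and the third case has probability $o(R^{-2}L^\gamma)$. Letting $\eta\downarrow0$ completes the proof of Theorem~\ref{thm:main}.

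\subsection{The lower bound below intensity two}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\alpha<2$, and choose $a_1$ small. The soup at level $a_1$ is empty. Hence $M=0$ there, and \eqref{eq:pascal} with $W=G^2$ gives $\lambda\le1/\sB_{a_1}$. Proposition~\ref{prop:criterion} applies with $a_0=a_1$, and so does Proposition~\ref{prop:kappa}.

Take $a=R^{-1/4}$. Since $\tau_a\le f$, \eqref{eq:moments} gives $\Pp(\cC_0\not\subset B_R)\le CR^{-2}a^{-3}$. By \eqref{eq:capmoments}, $\E\capc(\cC_0)^2\le Ca^{-2}$. Cauchy--Schwarz yields
\[
 A_\alpha(R)\ge\E[\capc(\cC_0);\cC_0\subset B_R]\ge\kappa_a(0)-o(1)\ge c(\alpha)(\log R)^\gamma
\]
for large $R$. For a fixed small $\eta$, the loops that leave $B_R$ are independent of $K_{\eta R}$. Lemma~\ref{lem:oneloop} therefore gives $p_\alpha(R)\ge c\alpha R^{-2}A_\alpha(\eta R)$. Bounded values of $R$ are covered by decreasing $c(\alpha)$. The last assertion follows from monotonicity in $\alpha$, because $\gamma(\alpha)\to\infty$ as $\alpha\uparrow2$.
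\end{proof}

\subsection{Loop distance}

\begin{proof}[Proof of Corollary~\ref{cor:dist}]
Let $\alpha'<\alpha$, and keep each loop independently with probability $\alpha'/\alpha$. A chain of at most $n$ loops survives with probability at least $(\alpha'/\alpha)^n$. Hence $\Pp_\alpha(d_R\le n)\le(\alpha/\alpha')^np_{\alpha'}(R)$. For $n=c\log\log R$, Theorem~\ref{thm:main} bounds the conditional probability by
\[
 C(\log R)^{c\log(\alpha/\alpha')-\gamma(\alpha)+\gamma(\alpha')}.
\]
Since $c<\alpha\gamma'(\alpha)$, the exponent is negative when $\alpha'$ is close to $\alpha$.
\end{proof}

\end{document}
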